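\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The local Euler obstruction and small resolutions]{The local Euler obstruction and small resolutions of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaffney, Grulha and Ruas proved that the local Euler obstruction of a generic determinantal variety is a binomial coefficient. We show that their formula holds on a reduced determinantal variety if and only if its Tjurina transform is a small resolution. Only non-normal hypersurfaces are excluded, and for them the statement is false. At a general point of the locus where the formula fails we find the sign of the error and the optimal lower bound for its size. We also find all values of the Euler obstruction on essentially isolated determinantal singularities of a given type and dimension. Corresponding results hold for symmetric and skew-symmetric matrices. They come from a theorem on the pullback of the Euler obstruction of an arbitrary analytic space.
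\end{abstract}

\maketitle

\section*{Introduction}

The local Euler obstruction was introduced by MacPherson \cite{M} in his construction of Chern classes for singular varieties. It can be expressed through polar multiplicities \cite{LT} or through Euler characteristics of hyperplane slices \cite{BLS}, but closed formulas are known for few classes of singularities.

One such class was treated by Gaffney, Grulha and Ruas. Let $\Sigma\subset\Hom(\C^n,\C^{n+k})$ be the generic determinantal variety of maps whose kernel has dimension at least $c$. They proved that $\Eu_0(\Sigma)=\binom nc$, and hence that $\Eu_A(\Sigma)=\binom{\dim\ker A}{c}$ at every point \cite[Theo.\ 1.17, Cor.\ 1.20]{GGR}. Zhang \cite{Zh} gave a proof over any algebraically closed field. For symmetric and skew-symmetric matrices see L\H{o}rincz and Raicu \cite{LR}, who also describe the contributions of Boe--Fu, Promtapan--Rim\'anyi and Zhang.

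A determinantal variety is a pullback $X=F^{-1}(\Sigma)$ with the same codimension as $\Sigma$. One would like to know for which $X$ it remains true that
\begin{equation}\tag{$*$}
\Eu_x(X)=\binom{\dim\ker F(x)}{c}\qquad\text{for all }x\in X .
\end{equation}
This holds when $F$ is transverse to the rank stratification. If $F$ is transverse except at one point, $X$ is called an essentially isolated determinantal singularity (EIDS) \cite{EG}. For an EIDS, sufficient conditions for $(*)$ are given in \cite[Cor.\ 2.21]{GGR}, and that paper raises the general question of how the Euler obstruction behaves under pullback. Other formulas for Euler obstructions of isolated or essentially isolated determinantal singularities, and of $1$-forms on them, appear in \cite{C,DHV,FS}. Zach \cite{Za2} computed the polar multiplicities of $\Sigma$, which give the Euler obstructions of its generic linear sections.

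In the first section we study the pullback of an arbitrary analytic space $V$ by a map $F$. It is known that the Euler obstruction commutes with $F$ if $F$ is non-characteristic and satisfies a dimension condition. Theorem \ref{pullback} bounds the defect at a general point of the set where these conditions fail. When $V$ is a cone, Theorem \ref{values} finds every possible value of the defect at an isolated point of non-transversality, and Lemma \ref{cone} gives conditions which determine its sign. In Proposition \ref{bound} we exchange equations for generic linear forms one at a time. This idea is due to Tib\u{a}r \cite{Ti}, and Zach \cite{Za1} used it to compare the stabilization of an EIDS with a generic linear section.

The second section contains the main result, Theorem \ref{main}. For a reduced determinantal variety of codimension at least two, or a normal determinantal hypersurface, it says that \emph{$(*)$ holds if and only if the Tjurina transform of $X$ is a small resolution} (Corollary \ref{tjurina}). The variety need not be an EIDS. Sufficiency follows from standard microlocal theory, and is related to the irreducibility theorems for characteristic cycles in \cite{BFL,GJL,Zh}. The substantial assertion is necessity: the contributions of the singularities cannot cancel. Example \ref{exceptions} shows that they can cancel on a non-normal hypersurface.

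For an EIDS of dimension $d\geq1$ with $F(0)=0$ we obtain
\[
(-1)^{d-1}\Big(\Eu_0(X)-\binom nc\Big)\geq0 .
\]
When $d\geq2$, equality holds exactly when $d>2c(n-c)$ and the linear part of $F$ is $c$-generic in the sense of Eisenbud \cite{E}. Theorem \ref{eids} proves this and lists all the integers which occur as $\Eu_0(X)$. We treat symmetric and skew-symmetric matrices at the same time. The facts about characteristic cycles that we use are recalled in the Appendix.

\section{The local Euler obstruction of a pullback}

Let $V$ be a reduced analytic subspace of pure codimension $\kappa\geq1$ in an open subset of $\C^N$, and let $\Lambda=\Lambda(V)\subset T^*\C^N$ be its conormal variety. We write $\Eu(V)$ for the function $y\mapsto\Eu_y(V)$, extended by zero. For $y\in V$, let $m_i(y)$ be the multiplicity at $y$ of the local polar variety of codimension $i$, and put
\[
D(y)=\dim\Lambda_y-\kappa,\qquad T_e(y)=\sum_{i\geq e}(-1)^{i-e}m_i(y).
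\]
The polar variety of codimension $i$ is obtained by imposing $\kappa+i-1$ general linear conditions on the nonzero covectors in $\Lambda$. Thus $m_i(y)>0$ for $0\leq i\leq D(y)$, and $m_i(y)=0$ for $i>D(y)$. When we work with germs we assume $0\in V$, and we omit $y=0$ from the notation.

\begin{theorem}[{\cite{LT,Te}}]\label{polar}
We have $\Eu_y(V)=T_0(y)$. The numbers $m_i(y)$ are analytic invariants, unchanged by taking the product with a smooth germ. A general linear section of $V$ through $y$ of dimension $e\geq1$ has polar multiplicities $m_0(y),\dots,m_{e-1}(y)$.
\end{theorem}

Let $F\colon U\to\C^N$ be a holomorphic map from a manifold of dimension $q$. We put
\[
X=F^{-1}(V),\qquad d=q-\kappa,\qquad \Lambda^F=\{(x,\xi): x\in X,\ \xi\in\Lambda_{F(x)}\}.
\]

\begin{definition}
A point $x$ is a \emph{characteristic point} of $F$ if $dF_x^*\xi=0$ for some nonzero $\xi\in\Lambda_{F(x)}$. The map is \emph{non-characteristic} if it has no such point. A germ $F\colon(\C^q,0)\to(\C^N,0)$ is \emph{admissible} if it has no characteristic point other than possibly $0$.
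\end{definition}

The characteristic points form a closed analytic set. If $F$ is non-characteristic, then by (A2) the space $\Lambda^F$ has pure dimension $q$, and $(-1)^d\CC(\Eu(V)\circ F)$ is an effective cycle with support $dF^*(\Lambda^F)$. For an admissible germ we can therefore write
\[
(-1)^d\CC(\Eu(V)\circ F)=\Gamma_F+\nu(F)\,[T_0^*\C^q].
\]
Here $\nu(F)$ is an integer, and $\Gamma_F$ is an effective cycle which does not contain $T_0^*\C^q$ and has support $dF^*(\Lambda^F)$ away from the origin. If $d\geq1$, $X$ has pure dimension $d$, and $\Eu(X)=\Eu(V)\circ F$ away from the origin, this says that
\begin{equation}\label{defect}
\Eu_0(X)=\Eu_0(V)+(-1)^{d-1}\nu(F).
\end{equation}

To estimate $\nu(F)$ we use an analogue of the Milnor number.

\begin{lemma}\label{invariance}
Let $F$ be admissible, $B$ a small closed ball around $0$, and $F_s$ a holomorphic deformation of $F$. For all small $s$ such that $F_s$ is non-characteristic on $B$, the integer
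\[
\chi(F)=\int_B\Eu(V)\circ F_s\;d\chi
\]
is the same, and it does not depend on the deformation.
\end{lemma}

\begin{proof}
Take a Whitney stratification on whose strata $\Eu(V)\circ F$ is constant. The small sphere $\partial B$ is transverse to it. For $x\in\partial B$ and $0\neq\xi\in\Lambda_{F(x)}$, the covector $dF_x^*\xi$ is nonzero and conormal to a stratum. So its real part does not vanish on $T_x\partial B$. By compactness this property persists in small deformations.

Enlarge the family to $F_s+y$, with $y\in\C^N$. Its characteristic points avoid $\partial B$. By Remmert's theorem, the parameters $(s,y)$ for which there is a characteristic point in $B$ form an analytic subset of a small ball. By Sard's theorem this subset does not contain $(0,y)$ for general $y$, so its complement is connected. The map $(x,s,y)\mapsto F_s(x)+y$ is a submersion, and (A2) and (A4) show that the integral is constant on the complement. Its value is the one for a general translate $F+y$.
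\end{proof}

We put $\mu(F)=(-1)^{q-\kappa}\big(\chi(F)-\Eu_0(V)\big)$.

\begin{lemma}\label{restriction}
Let $G$ be an admissible germ, and $f$ a function with $f(0)=0$ and $df_0\neq0$ such that $G|_{f=0}$ is admissible. Then the graph of $df$ meets $\Gamma_G$ at most over the origin, and
\[
\mu(G|_{f=0})=\nu(G)+(\Gamma_G\cdot df)_0 .
\]
For a general hyperplane $H$, the germ $G|_H$ is admissible and $\mu(G|_H)=\nu(G)$.
\end{lemma}

\begin{proof}
For $x\neq0$, the covector $df_x$ lies in $\Gamma_G$ exactly when $x$ is a characteristic point of the restriction of $G$ to the level set of $f$ through $x$. Such points are stratified critical points of $f$, so near the origin they lie in $f^{-1}(0)$. By hypothesis there are none.

Take $f$ as a coordinate. The maps $G|_{f=\delta}$, $\delta\neq0$, are then non-characteristic deformations of $G|_{f=0}$. If $G$ has $q$ variables, Lemma \ref{invariance} and (A3) give
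\[
\Eu_0(V)-\chi(G|_{f=0})=(-1)^{q-\kappa}\big(\nu(G)+(\Gamma_G\cdot df)_0\big),
\]
for any choice of coordinates on $f^{-1}(0)$. This is the formula. The fiber of $\Gamma_G$ over $0$ is a proper closed cone, so for a general linear form $l$ the graph of $dl$ misses $\Gamma_G$ near the origin. This gives the last assertion.
\end{proof}

\begin{lemma}\label{generic}
Let $\Phi\colon(\C^a,0)\to(\C^N,0)$ be a submersion and $E\subset\C^a$ a general linear subspace of dimension $\kappa+d$, where $d\geq1$. Then $\Phi|_E$ is admissible and $\nu(\Phi|_E)=T_d$.
\end{lemma}

\begin{proof}
The germ $W=\Phi^{-1}(V)$ is the product of $V$ and a smooth germ. Away from the origin $\Phi|_E$ is transverse to a Whitney stratification of $V$, so it is admissible and \eqref{defect} applies. Theorem \ref{polar} gives
\[
\Eu_0(W\cap E)=\sum_{i<d}(-1)^im_i=\Eu_0(V)+(-1)^{d-1}T_d.\qedhere
\]
\end{proof}

\begin{proposition}\label{bound}
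Let $F$ be an admissible germ with $d\geq1$. Then $\nu(F)\geq T_d$. If $d>D$, then $T_d=0$, and $\nu(F)=0$ if and only if the origin is not a characteristic point of $F$.
\end{proposition}

\begin{proof}
Let $F_0$ be the restriction of $F$ to a general hyperplane $\C^{q-1}$, so that $\nu(F)=\mu(F_0)$. Consider the submersion
\[
\Phi(x,y)=F_0(x)+y\qquad\text{on }\C^{q-1}\times\C^N .
\]
Choose general linear coordinates $y_1,\dots,y_N$ on $\C^N$, and let $P_j=\{y_1=\dots=y_j=0\}$. Each $\Phi|_{P_j}$ is admissible. Indeed, where $y\neq0$ it is transverse to a Whitney stratification of $V$, by Sard's theorem. At a point $(x,0)$ with $x\neq0$, its further restriction $F_0$ is already non-characteristic.

Choose general linear forms $l_N,l_{N-1},\dots,l_1$ on $\C^{q-1}\times\C^N$, in this order, and put
\[
E_j=P_j\cap\{l_{j+1}=\dots=l_N=0\},\qquad E'_j=P_{j-1}\cap\{l_{j+1}=\dots=l_N=0\}.
\]
By Lemma \ref{restriction}, $\Phi$ is admissible on all these spaces. Write $G_j=\Phi|_{E_j'}$. Inside $E'_j$, the space $E_j$ is the hyperplane $y_j=0$, and $E_{j-1}$ is the general hyperplane $l_j=0$. Therefore
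\[
\mu(\Phi|_{E_j})=\mu(\Phi|_{E_{j-1}})+\lambda_j,\qquad \lambda_j=(\Gamma_{G_j}\cdot dy_j)_0\geq0 .
\]
Now $\Phi|_{E_N}=F_0$, and $\mu(\Phi|_{E_0})=\nu(G_1)=T_d$ by Lemma \ref{generic}. Hence
\[
\nu(F)=T_d+\lambda_1+\dots+\lambda_N\geq T_d .
\]

Suppose now that $d>D$, that is, $\dim\Lambda_0\leq q-1$. Then $T_d=0$. If $F$ is non-characteristic, the cone $dF_0^*(\Lambda_0)$, formed here with the differential of $F$ at $0$, has dimension less than $q$. So $\nu(F)=0$.

Conversely, let $\nu(F)=0$, so that all $\lambda_j$ vanish. We show by induction that $\Phi|_{E_j}$ is non-characteristic. The annihilator of $E_0$ is a general subspace of codimension $q-1$. It meets the cone $d\Phi_0^*(\Lambda_0)$ only at zero, which is the case $j=0$. Assume the claim for $j-1$. Then $G_j$ is non-characteristic, and the cone $(dG_j)_0^*(\Lambda_0)$ has dimension less than $q=\dim E_j'$. So this cone is the fiber of $\Gamma_{G_j}$ over $0$. As $\lambda_j=0$, it does not contain $dy_j$, and this is the claim for $j$. For $j=N$ we find that the restriction of $F$ to a hyperplane is non-characteristic at $0$. Hence so is $F$.
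\end{proof}

We can now drop the assumption that the characteristic points are isolated.

\begin{definition}
The map $F\colon U\to\C^N$ is \emph{generically transverse} if, at the points of a dense subset of $X$, it takes values in $V_{\rm reg}$ and is transverse to $V_{\rm reg}$. It is \emph{small} if the part of $\Lambda^F$ over $F^{-1}(V_{\rm sing})$ has dimension less than $q$. We denote by $\B\subset X$ the complement of the largest open subset of $U$ on which $F$ is non-characteristic and small.
\end{definition}

Since $\Lambda^F$ is conic, $\B$ is a closed analytic set. If $F$ is generically transverse, then $X$ has pure dimension $d$ and $\B$ is nowhere dense in $X$.

\begin{theorem}\label{pullback}
Let $F$ be generically transverse. Then $\Eu(X)=\Eu(V)\circ F$ outside $\B$. Let $Z$ be an irreducible component of $\B$, of codimension $e$ in $X$, let $x$ be a general point of $Z$, and put $y=F(x)$. Then
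\[
(-1)^{e-1}\big(\Eu_x(X)-\Eu_y(V)\big)\ \geq\
\begin{cases}T_e(y)&\text{if }e\leq D(y),\\ 1&\text{if }e>D(y).\end{cases}
\]
In particular, if $F$ is small, then $\Eu(X)=\Eu(V)\circ F$ if and only if $F$ is non-characteristic.
\end{theorem}

\begin{proof}
Outside $\B$ the space $\Lambda^F$ has pure dimension $q$, so each of its components meets the part over $F^{-1}(V_{\rm reg})$. There $F$ is transverse to $V_{\rm reg}$. By (A2), $(-1)^d\CC(\Eu(V)\circ F)=[\Lambda(X)]$ outside $\B$, which is the first assertion.

Take a Whitney stratification of $U$ compatible with $X$ and $\B$. We may assume that $x$ lies in a stratum which is open in $Z$, and that $\B=Z$ near $x$. Let $S$ be a normal slice to this stratum at $x$. It has dimension $\kappa+e$ and is transverse to all nearby strata, so $\Eu(X\cap S)=\Eu(X)|_S$. For $x'\in S\setminus\{x\}$ and $0\neq\xi\in\Lambda_{F(x')}$, the covector $dF_{x'}^*\xi$ is a nonzero element of $\Lambda(X)$. It is therefore nonzero on $T_{x'}S$. Thus $F|_S$ is admissible, and by \eqref{defect} the left side of the inequality is $\nu(F|_S)$. Proposition \ref{bound} shows that it is at least $T_e(y)$.

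Suppose that $e>D(y)$ and $\nu(F|_S)=0$. By Proposition \ref{bound}, $F|_S$ is non-characteristic at $x$, hence so is $F$. Near $x$, the part of $\Lambda^F$ over $Z$ has dimension at most $\dim Z+\kappa+D(y)<q$, and $F$ is small outside $Z$. So $F$ is small near $x$. This contradicts $x\in\B$.

Finally, if $F$ is small, then $e>D(y)$ for every $Z$. This follows from the definition if $F(Z)\subset V_{\rm sing}$, and otherwise $D(y)=0$. So the two functions agree only if $\B$ is empty.
\end{proof}

For the rest of the section $V$ is a cone with vertex $0$. The next result shows that the inequality $\nu(F)\geq T_d$ is the only restriction on $\nu(F)$.

\begin{theorem}\label{values}
Let $V$ be a cone with a Whitney stratification, and let $d\geq1$. As $F$ runs over the germs $(\C^{\kappa+d},0)\to(\C^N,0)$ which are transverse to the stratification away from the origin, $\Eu_0(F^{-1}(V))$ takes exactly the values
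\[
\Eu_0(V)+(-1)^{d-1}(T_d+j),\qquad j=0,1,2,\dots
\]
\end{theorem}

\begin{proof}
Call such germs transverse, in any number of variables, and put $q=\kappa+d$. By \eqref{defect} and Proposition \ref{bound} no other values occur. A general linear map $G\colon\C^q\to\C^N$ is transverse. It has $\nu(G)=T_d$, by Lemma \ref{generic} applied to the projection $\C^q\times\C^N\to\C^N$. So let $j\geq1$.

We use the following remark twice. An isolated intersection number $(\Gamma\cdot df)_0$ does not change if terms of sufficiently high order are added to $f$. Indeed, by Nakayama's lemma the ideal of the intersection on each component of $\Gamma$ does not change.

\emph{Step 1. There is a transverse germ $F'$ in $q-1$ variables with $\mu(F')=T_d+j$.}
The cycle $\Gamma_G$ is the conormal variety of the cone $C=G^{-1}(V)$. Its fiber over $0$ is the dual cone $C^\vee$, and $0<\dim C^\vee<q$. Let $\eta$ be a general point of a component of $C^\vee$ of maximal dimension. By biduality, near $(0,\eta)$ the cycle $\Gamma_G$ is the conormal bundle of $C^\vee$. Split the linear coordinates as $x=(x',x'')$, with dual coordinates $(\xi',\xi'')$, so that $\xi''$ is a coordinate system on $C^\vee$ at $\eta$. There is at least one variable $x'$, and $(x',\xi'')$ is a coordinate system on $\Gamma_G$.

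Let $f=\eta+h(x')$, where $h(0)=0$ and $h$ has an isolated critical point of Milnor number $j$. The graph of $df$ has equations $\xi''=\eta''$ and $\xi'=\eta'+dh(x')$. On $\Gamma_G$ the first equations imply $\xi'=\eta'$, so the intersection has ideal $(\xi''-\eta'',\partial h/\partial x')$. Thus $(\Gamma_G\cdot df)_0=j$.

Add $\sum a_ix_i^s$ to $f$, with $s$ large and the $a_i$ general. The intersection number is unchanged, and $F'=G|_{f=0}$ is now transverse by Sard's theorem. Lemma \ref{restriction} gives $\mu(F')=T_d+j$.

\emph{Step 2. There is a transverse germ $F$ in $q$ variables with $\nu(F)=\mu(F')$.}
For general $y\in\C^N$ the germ $G'(x,t)=F'(x)+ty$ is transverse. So is $F(x,z)=G'(x,z^s)$ for every $s\geq1$. The restriction of $F$ to a general hyperplane $z=l(x)$ is the restriction of $G'$ to $t=l(x)^s$. For $s$ large, independently of $l$, Lemma \ref{restriction} gives
\[
\nu(F)=\nu(G')+\big(\Gamma_{G'}\cdot d(t-l^s)\big)_0=\nu(G')+(\Gamma_{G'}\cdot dt)_0=\mu(F').\qedhere
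\]
\end{proof}

The alternating sums $T_e$ can be negative in general. For a cone, their signs are controlled by the first two.

\begin{lemma}\label{cone}
Let $V$ be an irreducible cone with $D\geq1$ and $0\leq\Eu_0(V)\leq\deg V$. Then $T_e\geq0$ for all $e$. If moreover $m_{D-1}>m_D$, then $T_e>0$ for $2\leq e\leq D$.
\end{lemma}

\begin{proof}
The numbers $m_0,\dots,m_D$ are the nonzero multidegrees of the irreducible conormal variety in $\mathbb P^{N-1}\times\check{\mathbb P}^{N-1}$. By the Khovanskii--Teissier inequalities \cite[\S1.6]{La}, the ratios $m_{i+1}/m_i$ are non-increasing. We have
\[
T_0=\Eu_0(V)\geq0,\qquad T_1=\deg V-\Eu_0(V)\geq0,\qquad T_e-T_{e-2}=m_{e-1}-m_{e-2}.
\]
Let $2\leq e\leq D$. If $m_{e-1}>m_{e-2}$, then $m_0<\dots<m_{e-1}$, and so $T_e>T_{e-2}>\cdots$, ending with $T_0$ or $T_1$. Otherwise $m_{e-1}\geq\dots\geq m_D$. Then
\[
T_e=(m_e-m_{e+1})+(m_{e+2}-m_{e+3})+\cdots
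\]
is a sum of non-negative terms, one of which is $m_D$ or $m_{D-1}-m_D$.
\end{proof}

\section{The local Euler obstruction of a determinantal variety}

Let $M$ be the space $\Hom(\C^n,\C^{n+k})$ with $k\geq0$ (the general case), or the space of symmetric or of skew-symmetric $n\times n$ matrices. The \emph{corank} of a matrix is the dimension of its kernel. Fix $1\leq c\leq n$, with $c\geq2$ and $c\equiv n \pmod 2$ in the skew-symmetric case. Let $\Sigma\subset M$ be the variety of matrices of corank at least $c$. In the general case this is $\Sigma^{n-c+1}$ in the notation of \cite{GGR}. We apply the first section to $V=\Sigma$.

\begin{remark}\label{facts}
We use the following known facts. For (1)--(3) see \cite[Ch.\ 6]{W} and \cite{Tev}, and for (4) see \cite{GGR,LR}.
\begin{enumerate}
\item $\Sigma$ is an irreducible, normal, Cohen--Macaulay cone. Its ideal is generated by minors of degree $n-c+1$, or in the skew-symmetric case by Pfaffians of degree $(n-c)/2+1$.
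\item At a matrix of corank $p$, the pair $(M,\Sigma)$ is the product of a smooth germ with the germ at $0$ of the corresponding pair for $n=p$.
\item Under the trace pairing, $\Lambda_A=\{\xi: A\xi=0,\ \xi A=0,\ \rank\xi\leq c\}$ for $A\in\Sigma$. In particular the dual cone $\Sigma^\vee$ consists of the matrices of rank at most $c$.
\item At a matrix of corank $p\geq c$ the Euler obstruction of $\Sigma$ is the number $\varepsilon(p)$ in the table below, except that $\varepsilon(p)=0$ in the symmetric case when $p$ is even and $c$ is odd.
\end{enumerate}
We write $D(p)$ and $T_e(p)$ for the invariants of the first section at a matrix of corank $p$. The value of $D(p)$ follows from (3).
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 &\kappa&D(p)&\varepsilon(p)\\\hline
\text{general}&c(c+k)&2c(p-c)&\binom pc\\
\text{symmetric}&c(c+1)/2&c(p-c)&\binom{\lfloor p/2\rfloor}{\lfloor c/2\rfloor}\\
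\text{skew-symmetric}&c(c-1)/2&2\lfloor c/2\rfloor(p-c)&\binom{\lfloor p/2\rfloor}{\lfloor c/2\rfloor}
\end{array}
\]
\end{remark}

We call a pair $(e,p)$ with $p>c$ \emph{exceptional} if $\kappa=1$ and one of the following holds: $e=1$ in the general or skew-symmetric case, or $(e,p)=(3,4)$ in the skew-symmetric case.

\begin{lemma}\label{positive}
Let $1\leq e\leq D(p)$. Then $T_e(p)>0$ unless $(e,p)$ is exceptional, in which case $T_e(p)=0$.
\end{lemma}

\begin{proof}
We may assume $n=p>c$ and work at the origin. Let $\rho+1\geq2$ be the degree of the generators of the ideal of $\Sigma$. Since $\Sigma$ is Cohen--Macaulay, its degree is the length of the quotient of a polynomial ring in $\kappa$ variables by forms of degree $\rho+1$. Put $b=c$ in the general case and $b=\lfloor c/2\rfloor$ otherwise. Then
\[
\deg\Sigma\geq\binom{\kappa+\rho}{\rho},\qquad 0\leq\varepsilon(p)\leq\binom{b+\rho}{\rho}.
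\]
We have $b<\kappa$, except when $\kappa=1$ in the general or skew-symmetric case, and there $\deg\Sigma=\rho+1=\varepsilon(p)$. This settles $e=1$, and shows that Lemma \ref{cone} applies.

By biduality, $m_D$ and $m_{D-1}$ are the degree and the first polar multiplicity of $\Sigma^\vee$. Since $\Sigma^\vee$ is normal, a general curve section of its projectivization is smooth, say of genus $g$. The Riemann--Hurwitz formula gives $m_{D-1}=2m_D+2g-2$. If $m_D\geq3$ this exceeds $m_D$, and Lemma \ref{cone} settles all $e\geq2$.

If $m_D\leq2$, then $\Sigma^\vee$ is a quadric hypersurface, because it spans $M^*$ and is not all of $M^*$. Then $\Sigma$ is defined by the symmetric $2\times2$ determinant, the general $2\times2$ determinant or the $4\times4$ Pfaffian. Here $D=1,2,4$ respectively, and $m_0=\dots=m_D=2$. So $T_e$ is $2$ for $D-e$ even and $0$ for $D-e$ odd, as claimed.
\end{proof}

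From now on a \emph{determinantal variety} is a complex space $X=F^{-1}(\Sigma)$, with $F\colon U\to M$ holomorphic, which is reduced and of pure codimension $\kappa$. Let $p(x)$ be the corank of $F(x)$, and let $X_p=\{x:p(x)\geq p\}$. In the skew-symmetric case we only consider $p\equiv n\pmod 2$.

If $p(x)>c$, the ideal of $X$ lies in the square of the maximal ideal at $x$, so $X$ is singular at $x$. At a smooth point of $X$ we thus have $p(x)=c$, and the $\kappa$ local equations of $\Sigma$ pull back to functions with independent differentials. Hence $F$ is generically transverse.

\begin{theorem}\label{main}
Let $X$ be a determinantal variety. If $\kappa=1$, assume that $X$ is smooth in codimension one in the general case, and in codimension three in the skew-symmetric case. Then
\[
\Eu_x(X)=\varepsilon(p(x))\qquad\text{for all }x\in X
\]
if and only if both of the following conditions hold.
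\begin{enumerate}
\item[(a)] For no $x\in X$ is there a nonzero $\xi\in M^*$ of rank at most $c$ with $F(x)\xi=0$, $\xi F(x)=0$ and $dF_x^*\xi=0$.
\item[(b)] For all $p>c$, $\codim_XX_p>D(p)$.
\end{enumerate}
More precisely, the closure of the set where the formula fails is the set $\B$ where \textup{(a)} or \textup{(b)} fails locally. At a general point $x$ of a component of $\B$ of codimension $e$ in $X$,
\[
(-1)^{e-1}\big(\Eu_x(X)-\varepsilon(p(x))\big)\geq\max\{T_e(p(x)),1\}.
\]
This bound is attained for every pair $(e,p)$ allowed by the hypothesis.
\end{theorem}

\begin{proof}
By Remark \ref{facts}(3), condition (a) says that $F$ is non-characteristic. Over $X_p\setminus X_{p+1}$ the fibers of $\Lambda^F$ have dimension $\kappa+D(p)$, and $D(p)$ increases with $p$. So (b) says that $F$ is small, and $\B$ is the set of Theorem \ref{pullback}. That theorem gives the formula outside $\B$, and it gives the inequality when $e>D(p(x))$.

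If $e\leq D(p(x))$, then $p(x)>c$, so the component lies in the singular set of $X$. By our hypothesis $(e,p(x))$ is not exceptional. Lemma \ref{positive} gives $T_e(p(x))\geq1$, and the inequality again follows from Theorem \ref{pullback}. Thus the formula fails on a dense subset of $\B$.

For the last assertion, reduce to $n=p$ by Remark \ref{facts}(2) and apply Theorem \ref{values} with $d=e$. Take $j=0$ if $e\leq D(p)$, and $j=1$ otherwise.
\end{proof}

In the general case, the \emph{Tjurina transform} of $X$ is the complex space
\[
Y=\{(x,K)\in U\times G(c,n): F(x)|_K=0\},
\]
with the structure defined by these equations. Its projection to $X$ is a \emph{small resolution} if $Y$ is smooth and, for every $i>0$, the points of $X$ with fiber of dimension at least $i$ have codimension greater than $2i$.

\begin{corollary}\label{tjurina}
In the general case, let $X$ be a determinantal variety which is normal or has codimension at least two. Then $(*)$ holds if and only if $Y\to X$ is a small resolution.
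\end{corollary}

\begin{proof}
The fiber over a point of corank $p$ is $G(c,p)$, of dimension $c(p-c)$. So the condition on the fibers is (b). Assume that it holds. Then $Y$ is the zero space of a section of a bundle of rank $c(n+k)$, and it has the expected dimension $d$. So it is smooth at $(x,K)$ exactly when the derivative
\[
(v,\psi)\longmapsto dF_x(v)|_K+F(x)\psi,\qquad v\in T_xU,\quad \psi\in\Hom(K,\C^n/K),
\]
maps onto $\Hom(K,\C^{n+k})$. The annihilator of its image consists of the maps $\xi\colon\C^{n+k}\to K$ with $\xi F(x)=0$ and $dF_x^*\xi=0$. As $K$ runs over the $c$-planes in $\ker F(x)$, these are the matrices in (a).
\end{proof}

An EIDS is defined by a germ $F\colon(\C^q,0)\to(M,0)$ which is transverse to the rank stratification away from the origin. For these singularities we can list all the values of the Euler obstruction.

\begin{theorem}\label{eids}
Fix $M$, $c$ and $d\geq1$. The Euler obstructions at the origin of the EIDS of this type and of dimension $d$ are exactly the integers
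\[
\varepsilon(n)+(-1)^{d-1}\nu,\qquad\nu\geq T_d(n),
\]
and $T_d(n)\geq0$. If $(d,n)$ is not exceptional, then $\Eu_0(X)=\varepsilon(n)$ if and only if $d>D(n)$ and no nonzero matrix of rank at most $c$ annihilates the image of the differential of $F$ at $0$.
\end{theorem}

\begin{proof}
The list of values is Theorem \ref{values}. For $d\leq D(n)$ the other assertions follow from Lemma \ref{positive}. For $d>D(n)$ they follow from \eqref{defect} and Proposition \ref{bound}.
\end{proof}

\begin{remark}
In the general case, $d>D(n)$ means $q>c(2n+k-c)$. This is the lower bound on $q$ in \cite[Cor.\ 2.21]{GGR}, which is therefore necessary, except for plane curves. The upper bound $q<n(n+k)$ assumed there is not needed. The hypothesis that $X$ and its plane sections are good approximations is replaced by a necessary and sufficient condition on the $1$-jet of $F$.
\end{remark}

\begin{exmp}
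For the maximal minors of $3\times4$ matrices, the polar multiplicities of $\Sigma$ are $6,16,27,24,10$ \cite{Za2}, and $\Eu_0(\Sigma)=3$. In dimensions $1,2,3,4$ the Euler obstructions of the EIDS of this type are exactly the integers $\geq6$, $\leq-10$, $\geq17$ and $\leq-7$, respectively. In dimension $d\geq5$ they are the integers $\geq3$ for $d$ odd, and the integers $\leq3$ for $d$ even.
\end{exmp}

The formula for the Chern--Schwartz--MacPherson cycle in \cite[Theo.\ 1.22]{GGR} also has a converse.

\begin{corollary}
In the general case, suppose that each nonempty $X_p$, $p\geq c$, is a determinantal variety which is normal or has codimension at least two. Then
\[
1_{X_p}=\sum_{i\geq p}(-1)^{i-p}\binom{i-1}{p-1}\Eu(X_i)\qquad\text{for all }p\geq c
\]
if and only if $F$ is transverse to the rank stratification along $X$.
\end{corollary}

\begin{proof}
By \cite[Theo.\ 1.22]{GGR} these identities hold with the functions $x\mapsto\binom{p(x)}{i}$ in place of $\Eu(X_i)$. The system is unitriangular, so it holds exactly when every $X_i$ satisfies $(*)$. Transversality implies this. Conversely, condition (a) for $X_i$ at a point of corank $i$ is transversality to the stratum of corank $i$.
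\end{proof}

When only condition (b) fails, the correction terms can be given at every point.

\begin{proposition}\label{semismall}
Suppose that $F$ satisfies \textup{(a)}. Then $\codim_XX_p\geq D(p)$ for all $p$, and
\[
\varepsilon(p(x))=\Eu_x(X)+\sum_{p>c}(-1)^{D(p)}\delta(p)\sum_Z\Eu_x(Z).
\]
Here $Z$ runs over the components of $X_p$ of codimension $D(p)$ in $X$, and $\delta(p)$ is the degree of $\Sigma^\vee$ for $n=p$.
\end{proposition}

\begin{proof}
The space $\Lambda^F$ has pure dimension $q$. Over $X_p\setminus X_{p+1}$ it is a bundle with irreducible fibers of dimension $\kappa+D(p)$. This gives the inequality. It also shows that the support of $\CC(\Eu(\Sigma)\circ F)$ consists of $\Lambda(X)$ and the varieties $\Lambda(Z)$.

To find the multiplicity of $\Lambda(Z)$, take a normal slice at a general point of $Z$ and use Remark \ref{facts}(2). We may then assume $Z=\{0\}$, $n=p$, $F(0)=0$ and $q=\dim\Sigma^\vee$. Let $L$ be the differential of $F$ at $0$. The linear map $L^*\colon\Sigma^\vee\to T_0^*\C^q$ is finite of degree $\delta(p)$, and is \'etale at a general point $\xi_0$. Near $(0,\xi_0)$ the variety $\Lambda$ is the conormal bundle of $\Sigma^\vee$. So $\Lambda^F$ is defined in $\C^q\times\Sigma^\vee$ by the $q$ equations $F(x)\perp T_\xi\Sigma^\vee$. Their derivative in $x$ is invertible at $(0,\xi_0)$. The component $\{0\}\times\Sigma^\vee$ is thus generically reduced, and by (A2) the multiplicity is $\delta(p)$.
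\end{proof}

\begin{exmp}
For $2r\leq a$, let $H_r\subset\C^{a+1}$ be defined by the maximal minors of the Hankel matrix $(x_{i+j})$ with $r+1$ columns and $a-r+1$ rows. Here $c=1$ and $k=a-2r$. The space $H_r$ is reduced and irreducible of dimension $2r$, and the matrix has rank $s$ on $H_s\setminus H_{s-1}$ for $s\leq r$ \cite{E}. Condition (a) holds because a product of nonzero polynomials is nonzero. The number $\delta(j+1)$ is the degree $\binom{k+2j}{j}$ of $\mathbb P^j\times\mathbb P^{j+k}$. So for $x\in H_s\setminus H_{s-1}$ we get the triangular system
\[
r-s+1=\sum_{j=0}^{r-s}\binom{k+2j}{j}\Eu_x(H_{r-j}).
\]
Its solution is
\[
\Eu_x(H_r)=\sum_{j=0}^{r-s}(-1)^j\binom{a-2r+j}{j}.
\]
Indeed, this number is the coefficient of $z^{r-s}$ in $(1-z)^{-1}(1+z)^{-k-1}$, and the system then follows from the classical identity
\[
\sum_{j\geq0}\binom{k+2j}{j}\frac{z^j}{(1+z)^{2j}}=\frac{(1+z)^{k+1}}{1-z}.
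\]
\end{exmp}

The last example shows that the hypothesis on hypersurfaces in Theorem \ref{main} cannot be removed.

\begin{exmp}\label{exceptions}
The node defined by the diagonal matrix with entries $x,y$ satisfies $(*)$ but not (b). In the skew-symmetric case, take $F=\left(\begin{smallmatrix}0&A\\-A^t&0\end{smallmatrix}\right)$ with $A$ the generic $2\times2$ matrix. It defines the three-dimensional node, which has $\Eu_0=2=\varepsilon(4)$, and again (b) fails.

On a non-normal hypersurface the sign rule fails too.  Let $F$ be the $4\times4$ Sylvester matrix of the two partial derivatives of a binary cubic, so that $X\subset\C^4$ is the discriminant. The corank is $1$ at smooth points and $2$ along the cuspidal edge, so $(*)$ holds away from the origin. The projectivization of $X$ is a developable surface whose general plane section is a quartic with three cusps, of class $3$. Hence $\Eu_0(X)=4-3=1$. This is smaller than the corank $4$, although $e=3$ is odd.

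Finally, add to $F$ the $1\times1$ diagonal block $f=x_1^2+x_2^2+x_3^4+x_4^4$. A general hyperplane section of $f^{-1}(0)$ has Milnor number $3$, so $\Eu_0(f^{-1}(0))=4$. The Euler obstruction is additive over components, and the corank is additive over blocks. Thus $X\cup f^{-1}(0)$ satisfies $(*)$ at every point, although neither of its components does.
\end{exmp}

\section*{Appendix. Characteristic cycles}

Let $U$ be a complex manifold. The characteristic cycle is the isomorphism from constructible functions on $U$ to conic Lagrangian cycles in $T^*U$ determined by
\[
\CC(\Eu(Z))=(-1)^{\dim Z}[\Lambda(Z)].
\]
We use the following properties. General references are \cite[Ch.\ IX]{KS} and \cite{Sa}.

\medskip\noindent(A1) If $\alpha$ is constant on the strata of a Whitney stratification, every covector in the support of $\CC(\alpha)$ is conormal to a stratum. The function $\Eu(Z)$ is constant on the strata of a Whitney stratification of $Z$, and it commutes with pullback by maps transverse to the strata. We have used these facts without mention.

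\medskip\noindent(A2) \emph{Non-characteristic pullback} (\cite[Prop.\ 9.4.3]{KS}, \cite{Sc2}). Let $F\colon U\to U'$ be holomorphic, let $\alpha$ be constructible on $U'$, and let $L$ be the support of $\CC(\alpha)$. Suppose that $dF_x^*\xi\neq0$ for all $x$ and all nonzero $\xi\in L_{F(x)}$. Then $dF^*\colon U\times_{U'}L\to T^*U$ is finite with isotropic image, and
\[
\CC(\alpha\circ F)=(-1)^{\dim U-\dim U'}(dF^*)_*F^*\CC(\alpha).
\]
Here $F^*$ is the pullback of cycles to $U\times_{U'}T^*U'$. Every component of $U\times_{U'}L$ has dimension at least $\dim U$, hence exactly $\dim U$. So this pullback is a proper intersection. If $\CC(\alpha)$ is effective, every component occurs in it with positive multiplicity.

\medskip\noindent(A3) \emph{Index formula} (\cite{Sa,Sc1}). Let $f$ be holomorphic with $f(0)=0$, and suppose that the graph of $df$ meets the support of $\CC(\alpha)$ at most over $0$. Then
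\[
\alpha(0)-\int_{M_f}\alpha\,d\chi=(\CC(\alpha)\cdot df)_0,
\]
where $M_f$ is the Milnor fiber of $f$ at $0$ and the right side is the local intersection number with the graph.

\medskip\noindent(A4) \emph{Invariance of Euler integrals.} Let $B\subset\C^q$ be a closed ball, $S$ a complex manifold, and $\alpha$ a constructible function near $B\times S$. Suppose that every nonzero covector of the support of $\CC(\alpha)$ at a point $(x,s)\in B\times S$ is nonzero on $T_x\C^q$, and has nonzero real part on $T_x\partial B$ if $x\in\partial B$. Then $s\mapsto\int_B\alpha(x,s)\,d\chi$ is locally constant.

This follows from the inverse and direct image formulas for real constructible functions \cite[Props.\ 9.4.2, 9.4.3 and \S9.7]{KS}. Each covector in the support of $\CC(\alpha\cdot1_{B\times S})$ is the sum of one in the support of $\CC(\alpha)$ and, on the boundary, one conormal to $\partial B\times S$. By hypothesis such a sum vanishes on $T_x\C^q$ only if it is zero. The characteristic cycle of the direct image on $S$ is therefore supported on the zero section.

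\begin{thebibliography}{GGR}

\bibitem[BFL]{BFL} P. Bressler, M. Finkelberg and V. Lunts, \emph{Vanishing cycles on Grassmannians}, Duke Math. J. 61 (1990).

\bibitem[BLS]{BLS} J.-P. Brasselet, L\^e D. T. and J. Seade, \emph{Euler obstruction and indices of vector fields}, Topology 39 (2000).

\bibitem[C]{C} N. C. Chachapoyas Siesqu\'en, \emph{Euler obstruction of essentially isolated determinantal singularities}, arXiv:1603.00548.

\bibitem[DHV]{DHV} T. M. Dalbelo, L. Hartmann and M. Varella, \emph{Newton polyhedra and Whitney equisingularity for isolated determinantal singularities}, arXiv:2105.01805.

\bibitem[E]{E} D. Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. 110 (1988).

\bibitem[EG]{EG} W. Ebeling and S. M. Gusein-Zade, \emph{On indices of $1$-forms on determinantal singularities}, Proc. Steklov Inst. Math. 267 (2009).

\bibitem[FS]{FS} A. Fr\"uhbis-Kr\"uger and H. Santana, \emph{The Euler obstruction of a $1$-form on a determinantal singularity}, arXiv:2605.14856.

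\bibitem[GGR]{GGR} T. Gaffney, N. G. Grulha Jr. and M. A. S. Ruas, \emph{The local Euler obstruction and topology of the stabilization of associated determinantal varieties}, Math. Z. 291 (2019). Numbering as in arXiv:1611.00749.

\bibitem[GJL]{GJL} W. Graham, M. Jeon and S. J. Larson, \emph{Irreducible characteristic cycles for orbit closures of a symmetric subgroup}, arXiv:2603.28392.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LR]{LR} A. C. L\H{o}rincz and C. Raicu, \emph{Local Euler obstructions for determinantal varieties}, arXiv:2105.00271.

\bibitem[LT]{LT} L\^e D. T. and B. Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. 114 (1981).

\bibitem[M]{M} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).

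\bibitem[Sa]{Sa} C. Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985).

\bibitem[Sc1]{Sc1} J. Sch\"urmann, \emph{A general intersection formula for Lagrangian cycles}, Compos. Math. 140 (2004).

\bibitem[Sc2]{Sc2} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in Singularities in Geometry, Topology, Foliations and Dynamics, Birkh\"auser, 2017.

\bibitem[Te]{Te} B. Teissier, \emph{Vari\'et\'es polaires II}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982.

\bibitem[Tev]{Tev} E. Tevelev, \emph{Projective Duality and Homogeneous Spaces}, Springer, 2005.

\bibitem[Ti]{Ti} M. Tib\u{a}r, \emph{Bouquet decomposition of the Milnor fibre}, Topology 35 (1996).

\bibitem[W]{W} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Univ. Press, 2003.

\bibitem[Za1]{Za1} M. Zach, \emph{Bouquet decomposition for determinantal Milnor fibers}, arXiv:1804.02220.

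\bibitem[Za2]{Za2} M. Zach, \emph{On the topology of determinantal links}, arXiv:2107.01823.

\bibitem[Zh]{Zh} X. Zhang, \emph{Local Euler obstruction and Chern--Mather classes of determinantal varieties}, arXiv:1706.02032.

\end{thebibliography}

\end{document}
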